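\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\eqdef}{\stackrel{\mathrm{def}}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\sinc}{sinc}

\title{A short proof of the resilience of cube slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eskenazis, Nayar and Tkocz proved that, in every dimension, the hyperplane $(1,1,0,\dots,0)^\perp$ gives the largest section of the $\ell_p$ ball for $p\geq10^{15}$ and the smallest projection of the $\ell_q$ ball for $1\leq q\leq1+10^{-12}$. We give a short proof of both theorems, valid for $p\geq500$ and $1\leq q\leq\frac{50}{49}$. For every normal vector, either H\"older's inequality or the deletion of all but two coordinates already gives the sharp bound. No induction or stability theorem is used, and the inequalities of Ball and Szarek are not assumed.
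\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$ and $p\in[1,\infty]$. We write $\|\cdot\|_p$ for the $\ell_p$ norm on $\R^n$, $|\cdot|$ for the Euclidean norm and
\[
\BB_p^n=\big\{x\in\R^n:\ \|x\|_p\leq1\big\}.
\]
This note concerns the extremal hyperplane sections of these balls when they are close to the cube, and their extremal hyperplane projections when they are close to the cross-polytope. Background on both problems can be found in the survey \cite{NT22}.

\subsection{Sections}
The first problem is the following.
\begin{center}
\emph{Question 1. Which central hyperplane cuts $\BB_p^n$ in the largest volume?}
\end{center}
For $p\leq2$ the answer is a coordinate hyperplane, by work of Meyer and Pajor \cite{MP88}. For the cube it is $(e_1+e_2)^\perp$, by Ball's theorem \cite{Bal86}. Oleszkiewicz \cite{Ole03} observed that Ball's hyperplane is not maximal in high dimensions when $2<p<26.265...$. Eskenazis, Nayar and Tkocz \cite[Theorem~1]{ENT} then proved that it is maximal in all dimensions once $p\geq p_0$, for some $26<p_0<10^{15}$. We reprove their theorem with $p_0=500$.

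\begin{theorem}\label{thm:sec}
If $p\in[500,\infty]$, $n\geq2$ and $a$ is a unit vector in $\R^n$, then
\[
\vol\big(\BB_p^n\cap a^\perp\big)\leq\vol\big(\BB_p^n\cap(e_1+e_2)^\perp\big).
\]
\end{theorem}

The optimal range is now known. Following a partial result of K\"onig \cite{Kon}, Brazitikos and Eskenazis \cite{BE26} obtained the inequality for all $p\geq26.265...$, by a considerably longer argument which includes a refinement of the induction of \cite{ENT}. We do not reach their threshold. Our aim is a simple proof of resilience, as sought by Tang and Tkocz \cite{TT26} after their elementary treatment of the case $p=\infty$.

\subsection{Projections}
The second problem is dual to the first.
\begin{center}
\emph{Question 2. On which hyperplane does $\BB_q^n$ have the projection of smallest volume?}
\end{center}
For $q\geq2$ the answer is a coordinate hyperplane, as shown by Barthe and Naor \cite{BN02}. For $q=1$ it is $(e_1+e_2)^\perp$, which is the geometric form of Szarek's sharp Khinchin inequality \cite{Sza76}. This answer fails in high dimensions for $\frac43<q<2$, see \cite{BN02}, but it persists for $q\leq1+10^{-12}$ by \cite[Theorem~3]{ENT}. Our argument gives this result as well, in a wider range.

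\begin{theorem}\label{thm:proj}
If $q\in\big[1,\frac{50}{49}\big]$, $n\geq2$ and $a$ is a unit vector in $\R^n$, then
\[
\vol\big(\proj_{a^\perp}\BB_q^n\big)\geq\vol\big(\proj_{(e_1+e_2)^\perp}\BB_q^n\big).
\]
\end{theorem}

\subsection{Methods}
We describe the proof for sections. Rescale the normal vector so that $|a|^2=2$, and let $a_1\geq\dots\geq a_n>0$. Following Ball \cite{Bal86} and Haagerup \cite{Haa81}, we write the volume as the integral of a product of Fourier transforms and apply H\"older's inequality with the weights $a_j^2/2$. Given a suitable one-dimensional integral inequality, this handles $a_1\leq1$, as in \cite{ENTb,Kon}. The difficulty lies with the remaining vectors, for which we put
\[
\delta=a_1^2-1>0,\qquad r=a_3^2+\dots+a_n^2.
\]

\noindent\emph{Case 1. The tail $r$ is at least a large multiple of $\delta^2$.}
We lower the first weight to $\frac12$ and rescale the others. The first order effects cancel, so the loss is only of order $\delta^2$. The integral inequality has room to spare at the coordinates $j\geq3$, which yields a gain of order $r$.

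\smallskip

\noindent\emph{Case 2. The tail $r$ is at most that multiple of $\delta^2$.}
We delete $a_3,\dots,a_n$ and compute in the plane. Now the loss is of order $r$, while the curvature of the boundary of $\BB_p^2$ at the diagonal yields a gain of order $p\delta^2$.

\smallskip

The observation that these two bounds cover all vectors (Lemma~\ref{lm:key}) replaces the induction of \cite{ENT}, its small ball and equicontinuity estimates, and the stability theorems of \cite{CNT22,DDS16} on which it relies. The integral inequality is also cheap, because it needs no pointwise information on the Fourier transform of $e^{-|x|^p}$. It is an identity at the exponent $2$, Jensen's inequality reduces it to the cube for exponents $s\geq3$, and interpolation fills the gap.

Several ingredients have appeared before. The weights in Case~1 amount to the Cauchy--Schwarz inequality followed by symmetrization. Such a step, combined with a deficit in the integral inequality, is used in \cite[Section~2]{BE26} for vectors away from the extremizer, while vectors near it are treated there by induction. Interpolation of Ball's integral near the exponent $2$ occurs in the work of K\"onig and Koldobsky \cite{KK19}. Applying Jensen's inequality to a scale mixture is a standard device, used for Haagerup's integral by Havrilla and Tkocz \cite{HT21}.

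\section{Preliminaries}

For fixed $n$ and $a$, the volumes above are continuous in $p$ and $q$, including at $p=\infty$ and $q=1$. We may therefore assume that $2<p<\infty$ and $1<q<2$. For projections, $p$ denotes the conjugate exponent $\frac{q}{q-1}$.

\subsection{Probabilistic representation of the volume of sections}
We recall a formula from \cite{MP88}. Let $f(x)=e^{-|\beta x|^p}$, where $\beta=2\Gamma(1+\frac1p)$, so that $f(0)=\int_\R f=1$. Let $Y_1,Y_2,\dots$ be independent with density $f$. For $a\neq0$, denote by $g_a$ the continuous density of $\sum_ja_jY_j$. Then
\begin{equation}\label{eq:sec-rep}
|a|\,g_a(0)=\int_{a^\perp}e^{-\|\beta x\|_p^p}\dd x=\frac{\vol(\BB_p^n\cap a^\perp)}{\vol(\BB_p^{n-1})}.
\end{equation}
Indeed, the superlevel sets of the integrand are dilates of $\BB_p^n\cap a^\perp$, so the last two expressions agree up to a factor independent of $a$. Both equal $1$ when $a=e_1$. In the plane, for $a_1,a_2>0$,
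\begin{equation}\label{eq:sec-plane}
g_{(a_1,a_2)}(0)=\int_\R f(a_1x)f(a_2x)\dd x=\frac1{\|(a_1,a_2)\|_p}.
\end{equation}

\subsection{Probabilistic representation of the volume of projections}
The corresponding formula for projections is \cite[Proposition~2]{BN02}.

\begin{proposition}[Barthe--Naor]
Let $X$ have density proportional to $|x|^{p-2}e^{-|x|^p}$ on $\R$ and let $X_1,X_2,\dots$ be independent copies of $X/\E|X|$. For every nonzero $a\in\R^n$,
\begin{equation}\label{eq:proj-rep}
\frac1{|a|}\,\E\Big|\sum_{j=1}^na_jX_j\Big|=\frac{\vol(\proj_{a^\perp}\BB_q^n)}{\vol(\BB_q^{n-1})}.
\end{equation}
\end{proposition}

Since the support function of $\BB_q^2$ is $\|\cdot\|_p$, the case $n=2$ reads
\begin{equation}\label{eq:proj-plane}
\E|a_1X_1+a_2X_2|=\|(a_1,a_2)\|_p.
\end{equation}

\subsection{The key lemma}
By \eqref{eq:sec-rep}--\eqref{eq:proj-plane}, both theorems take the form
\begin{equation}\label{eq:goal}
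N\geq2^{\frac1p-\frac12}|a|,
\end{equation}
where $N=1/g_a(0)$ for sections and $N=\E|\sum_ja_jX_j|$ for projections. Neither quantity is affected by permuting the coordinates, changing their signs or deleting those which vanish. If only one coordinate is nonzero, then $N=|a|$ and \eqref{eq:goal} holds. So from now on
\[
n\geq2\qquad\text{and}\qquad a_1\geq\dots\geq a_n>0.
\]
We call weights $w_1,\dots,w_n$ \emph{admissible} if they lie in $(0,\frac12]$ and add up to $1$.

\begin{lemma}\label{lm:key}
Let $0<\kappa\leq1$ and $p\geq2+\frac2\kappa$. Let $H:[2,\infty)\to(0,\infty)$ satisfy
\begin{equation}\label{eq:H}
H(s)\geq2^{1/p}\sqrt{s/2}\quad\text{for }s\geq2,\qquad
H(s)\geq e^\kappa\,2^{1/p}\sqrt{s/2}\quad\text{for }s\geq4.
\end{equation}
Suppose that a number $N$ satisfies
\begin{equation}\label{eq:two}
N\geq\|(a_1,a_2)\|_p
\end{equation}
and, for all admissible weights,
\begin{equation}\label{eq:holder}
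N\geq\prod_{j=1}^n\big(a_jH(1/w_j)\big)^{w_j}.
\end{equation}
Then \eqref{eq:goal} holds.
\end{lemma}

\begin{proof}
Rescale $a$ and $N$ so that $|a|^2=2$. We must show that $N\geq2^{1/p}$. If $a_1\leq1$, the weights $w_j=a_j^2/2$ are admissible and $a_jH(1/w_j)\geq2^{1/p}$ for every $j$, so \eqref{eq:holder} gives the claim. Otherwise, write
\[
a_1^2=1+\delta,\qquad a_2^2=1-\delta-r,\qquad\text{where }0<\delta<1\text{ and }r=\sum_{j\geq3}a_j^2.
\]

\noindent\emph{Case 1: $2\kappa r\geq\delta^2$.} Take $w_1=\frac12$ and $w_j=\frac{a_j^2}{2(1-\delta)}$ for $j\geq2$. The weights $w_2\geq\dots\geq w_n$ add up to $\frac12$, so $w_j\leq\frac14$ for $j\geq3$. By \eqref{eq:H}, the number $2^{-1/p}a_jH(1/w_j)$ is at least $\sqrt{1+\delta}$ for $j=1$, at least $\sqrt{1-\delta}$ for $j=2$, and at least $e^\kappa\sqrt{1-\delta}$ for $j\geq3$. Hence \eqref{eq:holder} and $e^x\geq1+x$ give
\[
\big(2^{-1/p}N\big)^4\geq(1-\delta^2)\exp\Big(\frac{2\kappa r}{1-\delta}\Big)\geq1-\delta^2+2\kappa r(1+\delta)\geq1.
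\]

\noindent\emph{Case 2: $2\kappa r<\delta^2$.} Put $m=\frac p2\geq1+\frac1\kappa\geq2$, so that $(m-1)\delta^2>2r$. By \eqref{eq:two}, Taylor's formula and Bernoulli's inequality,
\begin{align*}
N^p\geq(1+\delta)^m+(1-\delta-r)^m
&\geq1+m\delta+\frac{m(m-1)}2\delta^2+1-m(\delta+r)\\
&=2+\frac m2\big((m-1)\delta^2-2r\big)>2.\qedhere
\end{align*}
\end{proof}

\section{Sections}

\subsection{Ancillary results}
Write $\sinc t=\frac{\sin\pi t}{\pi t}$ and consider Ball's integral
\[
I(s)\eqdef\int_\R|\sinc t|^s\dd t.
\]
We need it only for $s\geq3$, where the usual Gaussian bound on $[-1,1]$ (as in \cite{NP00}) and a single tail estimate suffice.

\begin{lemma}\label{lm:I}
We have $I(3)\leq0.7774$, and $I(s)\leq0.994\sqrt{2/s}$ for every $s\geq3$.
\end{lemma}

\begin{proof}
For an integer $k\geq1$ and $c=k+\frac12$,
\[
\int_k^{k+1}\frac{|\sin\pi t|^3}{t^3}\dd t=\int_0^{1/2}\cos^3(\pi u)\big((c-u)^{-3}+(c+u)^{-3}\big)\dd u\leq\frac4{3\pi}\int_k^{k+1}\frac{\dd t}{t^3}.
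\]
This is Chebyshev's integral inequality: on $[0,\frac12]$ the factor $\cos^3(\pi u)$ is decreasing with mean value $\frac4{3\pi}$, and the other factor is increasing. Summing over $k$, we get
\[
\tau\eqdef\int_{|t|>1}|\sinc t|^3\dd t\leq\frac4{3\pi^4}<0.0137.
\]
The integral $\int_\R\sinc^3$ equals $\frac34$, being the density at $0$ of a sum of three independent random variables uniform on $[-\frac12,\frac12]$. Since $\sinc\geq0$ on $[-1,1]$, it follows that $I(3)\leq\frac34+2\tau<0.7774$.

For $|t|\leq1$ we have $\sinc t=\prod_{k\geq1}(1-t^2/k^2)\leq e^{-\pi^2t^2/6}$, and for $|t|>1$ we have $|\sinc t|\leq\frac1\pi$. If $s\geq3$, then $\pi^{s-3}\geq e^{(s-3)/6}\geq\sqrt{s/3}$, and therefore
\[
I(s)\leq\sqrt{\frac6{\pi s}}+\pi^{3-s}\tau\leq\bigg(\sqrt{\frac3\pi}+0.0137\sqrt{\frac32}\bigg)\sqrt{\frac2s}<0.994\sqrt{\frac2s}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:sec}}
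Let $p\geq500$, so that $2^{1/p}<1.0014$, and set
\[
\phi(t)=\int_\R f(x)e^{2\pi ixt}\dd x,\qquad I_p(s)=\int_\R|\phi(t)|^s\dd t.
\]
By Plancherel's theorem, $I_p(2)=\int_\R f^2=2^{-1/p}$. As $|\phi|\leq1$, the integral $I_p(s)$ is finite for all $s\geq2$. We check the hypotheses of Lemma~\ref{lm:key} with
\[
N=1/g_a(0),\qquad H=1/I_p,\qquad\kappa=\tfrac1{240},
\]
noting that $2+\frac2\kappa=482\leq p$. For $0<y<1$, let $L(y)$ be the length of the centered interval $\{f>y\}$. Then
\begin{equation}\label{eq:layer}
f(x)=\int_0^1\mathbf 1_{\{|x|<L(y)/2\}}\dd y,\qquad\int_0^1L(y)\dd y=1.
\end{equation}

\subsubsection{The two bounds on $N$}
The convolution of the indicators of two centered intervals is maximal at $0$. By \eqref{eq:layer}, so is $g_{(a_1,a_2)}$. Thus
\[
g_a(0)=\E\,g_{(a_1,a_2)}\Big(-\sum_{j\geq3}a_jY_j\Big)\leq g_{(a_1,a_2)}(0),
\]
which is \eqref{eq:two} in view of \eqref{eq:sec-plane}. Fourier inversion and H\"older's inequality give \eqref{eq:holder}:
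\[
g_a(0)=\int_\R\prod_{j=1}^n\phi(a_jt)\dd t\leq\prod_{j=1}^n\Big(\frac{I_p(1/w_j)}{a_j}\Big)^{w_j}.
\]

\subsubsection{The bounds on $H$}
By \eqref{eq:layer}, $\phi(t)=\int_0^1\sinc(L(y)t)\,L(y)\dd y$. Jensen's inequality for the probability measure $L(y)\dd y$ yields
\[
I_p(s)\leq\int_0^1\int_\R|\sinc(L(y)t)|^s\,L(y)\dd t\dd y=I(s).
\]
For $s\geq3$, Lemma~\ref{lm:I} therefore gives
\[
2^{1/p}I_p(s)\leq1.0014\cdot0.994\sqrt{2/s}<(1-\kappa)\sqrt{2/s}<e^{-\kappa}\sqrt{2/s}.
\]
It also gives $2^{1/p}I_p(3)\leq1.0014\cdot0.7774<0.7785<e^{-1/4}$. Since $2^{1/p}I_p(2)=1$, H\"older's inequality shows that for $2\leq s\leq3$,
\[
2^{1/p}I_p(s)\leq2^{1/p}I_p(2)^{3-s}I_p(3)^{s-2}\leq e^{-(s-2)/4}\leq\Big(1+\frac{s-2}2\Big)^{-1/2}=\sqrt{2/s}.
\]
This proves \eqref{eq:H}, and Lemma~\ref{lm:key} gives the theorem.\qed

\section{Projections}

\subsection{Ancillary results}
The role of $I$ is now played by Haagerup's integral
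\[
J(s)\eqdef\frac2\pi\int_0^\infty\frac{1-|\cos t|^s}{t^2}\dd t,\qquad s\geq2.
\]
The following facts are due to Haagerup \cite{Haa81}. We include a short proof.

\begin{lemma}\label{lm:J}
We have $J(3)=\frac4\pi$ and $J(4)=\frac32$, and the function $J(s)/\sqrt s$ is increasing.
\end{lemma}

\begin{proof}
The identity $\sum_{k\in\mathbb Z}(t+k\pi)^{-2}=(\sin t)^{-2}$ and an integration by parts give
\[
J(s)=\frac2\pi\int_0^{\pi/2}\frac{1-\cos^st}{\sin^2t}\dd t=\frac{2s}\pi\int_0^{\pi/2}\cos^st\dd t,
\]
from which the two values follow. Substituting $\cos t=e^{-u/s}$, we obtain
\[
\frac{J(s)}{\sqrt s}=\frac2\pi\int_0^\infty\frac{e^{-u}\dd u}{\sqrt{s(e^{2u/s}-1)}},
\]
and $s(e^{2u/s}-1)$ is decreasing in $s$ by the convexity of the exponential.
\end{proof}

\subsection{Proof of Theorem \ref{thm:proj}}
Now $p=\frac q{q-1}\geq50$, so $2^{1/p}<1.014$. Let $\psi(t)=\E\cos(tX_1)$. Since $|x|=\frac2\pi\int_0^\infty(1-\cos xt)\,t^{-2}\dd t$ and the $X_j$ are independent and symmetric,
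\begin{equation}\label{eq:haa}
N=\E\Big|\sum_{j=1}^na_jX_j\Big|=\frac2\pi\int_0^\infty\Big(1-\prod_{j=1}^n\psi(a_jt)\Big)\frac{\dd t}{t^2}.
\end{equation}
We check the hypotheses of Lemma~\ref{lm:key} for this $N$, with
\[
H(s)=\frac2\pi\int_0^\infty\frac{1-|\psi(t)|^s}{t^2}\dd t,\qquad\kappa=\tfrac1{24},
\]
noting that $2+\frac2\kappa=50\leq p$. By \eqref{eq:haa} and \eqref{eq:proj-plane}, $H(2)=\E|X_1+X_2|=2^{1/p}$. Bernoulli's inequality gives $H(s)\leq\frac s2H(2)$, so $H$ is finite on $[2,\infty)$.

\subsubsection{The two bounds on $N$}
Jensen's inequality, applied conditionally on $X_1$ and $X_2$, gives $N\geq\E|a_1X_1+a_2X_2|$, which is \eqref{eq:two}. By the AM--GM inequality, $\prod_j\psi(a_jt)\leq\sum_jw_j|\psi(a_jt)|^{1/w_j}$. Inserting this in \eqref{eq:haa} and using AM--GM once more, we get \eqref{eq:holder}:
\[
N\geq\sum_{j=1}^nw_j\,a_jH(1/w_j)\geq\prod_{j=1}^n\big(a_jH(1/w_j)\big)^{w_j}.
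\]

\subsubsection{The bounds on $H$}
Since $|\psi(t)|^s\leq\E|\cos(tX_1)|^s$, a change of variables gives
\[
H(s)\geq\E|X_1|\cdot J(s)=J(s).
\]
By Lemma~\ref{lm:J}, $H(3)\geq J(3)=\frac4\pi>\frac54\cdot2^{1/p}$. The function $H$ is concave, because its integrand is concave in $s$. Using this on $[2,3]$ and Lemma~\ref{lm:J} beyond, we find
\begin{align*}
H(s)&\geq2^{1/p}\big(1+\tfrac{s-2}4\big)\geq2^{1/p}\sqrt{s/2}&&\text{for }2\leq s\leq3,\\
H(s)&\geq J(3)\sqrt{s/3}\geq\tfrac54\cdot2^{1/p}\sqrt{s/3}\geq2^{1/p}\sqrt{s/2}&&\text{for }s\geq3,\\
H(s)&\geq J(4)\sqrt{s/4}=\sqrt{9/8}\,\sqrt{s/2}\geq e^\kappa\,2^{1/p}\sqrt{s/2}&&\text{for }s\geq4,
\end{align*}
where the last step uses $1.014\,e^{1/24}<1.06<\sqrt{9/8}$. This proves \eqref{eq:H}, and Lemma~\ref{lm:key} gives the theorem.\qed

\begin{thebibliography}{99}

\bibitem{Bal86} K.~Ball, Cube slicing in $\R^n$, \emph{Proc. Amer. Math. Soc.} 97 (1986), 465--473.

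\bibitem{BN02} F.~Barthe and A.~Naor, Hyperplane projections of the unit ball of $\ell_p^n$, \emph{Discrete Comput. Geom.} 27 (2002), 215--226.

\bibitem{BE26} S.~Brazitikos and A.~Eskenazis, The dimension-free threshold for maximal sections of $\ell_p$, arXiv:2611.07619 (2026).

\bibitem{CNT22} G.~Chasapis, P.~Nayar and T.~Tkocz, Slicing $\ell_p$-balls reloaded: stability, planar sections in $\ell_1$, \emph{Ann. Probab.} 50 (2022), 2344--2372.

\bibitem{DDS16} A.~De, I.~Diakonikolas and R.~Servedio, A robust Khintchine inequality, and algorithms for computing optimal constants in Fourier analysis and high-dimensional geometry, \emph{SIAM J. Discrete Math.} 30 (2016), 1058--1094.

\bibitem{ENT} A.~Eskenazis, P.~Nayar and T.~Tkocz, Resilience of cube slicing in $\ell_p$, arXiv:2211.01986 (2022).

\bibitem{ENTb} A.~Eskenazis, P.~Nayar and T.~Tkocz, Distributional stability of the Szarek and Ball inequalities, arXiv:2301.09380 (2023).

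\bibitem{Haa81} U.~Haagerup, The best constants in the Khintchine inequality, \emph{Studia Math.} 70 (1981), 231--283.

\bibitem{HT21} A.~Havrilla and T.~Tkocz, Sharp Khinchin-type inequalities for symmetric discrete uniform random variables, \emph{Israel J. Math.} 246 (2021), 281--297.

\bibitem{Kon} H.~K\"onig, On maximal hyperplane sections of the unit ball of $l_p^n$ for $p>2$, arXiv:2409.06432 (2024).

\bibitem{KK19} H.~K\"onig and A.~Koldobsky, On the maximal perimeter of sections of the cube, \emph{Adv. Math.} 346 (2019), 773--804.

\bibitem{MP88} M.~Meyer and A.~Pajor, Sections of the unit ball of $\ell_p^n$, \emph{J. Funct. Anal.} 80 (1988), 109--123.

\bibitem{NT22} P.~Nayar and T.~Tkocz, Extremal sections and projections of certain convex bodies: a survey, arXiv:2210.00885 (2022).

\bibitem{NP00} F.~Nazarov and A.~Podkorytov, Ball, Haagerup, and distribution functions, in \emph{Complex analysis, operators, and related topics}, Oper. Theory Adv. Appl. 113, Birkh\"auser, 2000, 247--267.

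\bibitem{Ole03} K.~Oleszkiewicz, On $p$-pseudostable random variables, Rosenthal spaces and $l_p^n$ ball slicing, in \emph{Geometric aspects of functional analysis}, Lecture Notes in Math. 1807, Springer, 2003, 188--210.

\bibitem{Sza76} S.~Szarek, On the best constants in the Khinchin inequality, \emph{Studia Math.} 58 (1976), 197--208.

\bibitem{TT26} C.~Tang and T.~Tkocz, Szarek and Ball made simple, arXiv:2610.28384 (2026).

\end{thebibliography}

\end{document}
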